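\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\var}[1]{\left\Vert #1\right\Vert _{2\text{-var}}}

\begin{document}

\title{The $2$-variation of rearranged orthogonal expansions---a negative answer to a question of Lewko}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every large $N$ there is an orthonormal system of $N$ functions with values $\pm 1$ such that, in every ordering, some expansion with $\sum c_{n}^{2}=1$ has partial sums of $2$-variation at least $\gamma (\log _{2}\log _{2}N)^{3/2}$ on a set of measure at least $\gamma $. Here $\gamma >0$ is absolute. Thus Bourgain's bound $O(\log \log N)$ for the maximal partial sum of a suitably rearranged bounded system does not extend to $2$-variation, which answers a question of M.~Lewko. We also obtain an infinite system with values $\pm 1$, no rearrangement of which has a Weyl multiplier $o((\log \log n)^{3})$ for almost everywhere finite $2$-variation. For almost everywhere convergence, $(\log \log n)^{2}$ can always be attained.
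\end{abstract}

\section{Introduction}

\begin{definition}
A finite or infinite sequence $\{u_{n}\}$ of real functions on a probability space $(\Omega ,\mu )$ is an orthonormal system if $\int u_{n}u_{n^{\prime }}\,d\mu =\delta _{nn^{\prime }}$. It is bounded by $A$ if $|u_{n}|\leq A$ for all $n$, and sign-valued if every $u_{n}$ takes only the values $\pm 1$.
\end{definition}

\begin{definition}
An arrangement of $\{u_{n}\}$ is a sequence $\tau (1),\tau (2),\dots $ of distinct indices. It is a rearrangement if every index occurs. Real coefficients $\{c_{n}\}$ and an arrangement $\tau $ determine the partial sum process
\begin{equation*}
X_{0}:=0,\qquad X_{k}:=\sum_{j=1}^{k}c_{\tau (j)}u_{\tau (j)},
\end{equation*}
whose $2$-variation is the function on $\Omega $ given by
\begin{equation*}
\var{X}:=\sup_{k_{0}<k_{1}<\dots <k_{l}}\Big(\sum_{i=1}^{l}|X_{k_{i}}-X_{k_{i-1}}|^{2}\Big)^{1/2}.
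\end{equation*}
\end{definition}

We study how small $\var{X}$ can be made by one rearrangement, chosen before the coefficients are known. Since $\var{X}\geq \sup_{k}|X_{k}|$, this is a stronger form of a classical problem about maximal partial sums.

For any $N$ orthonormal functions in any order, Menshov \cite{Menshov} and Rademacher \cite{Rademacher} bounded the $L^{2}$ norm of $\max_{k}|X_{k}|$ by $C\log N\,(\sum c_{n}^{2})^{1/2}$, and Menshov showed that the logarithm is needed. A.~Lewko and M.~Lewko \cite{LL1} proved the same bound for $\var{X}$. So in the worst ordering, $2$-variation costs no more than the maximal partial sum.

Kolmogorov asked whether every orthonormal system can be rearranged so that all square summable series converge almost everywhere. Garsia \cite{Garsia} conjectured the finite version, that the best ordering removes the logarithm altogether. Both were recently disproved by M.~Lewko \cite{Lewko}, whose lower bound matches an upper bound of Bourgain \cite{Bourgain}.

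\begin{theorem}[Bourgain, Lewko]
\label{thm BL}Let $N$ be large. Every orthonormal system $\{u_{n}\}_{n=1}^{N}$ bounded by $A$ has a rearrangement such that, for all $\{c_{n}\}$,
\begin{equation}
\Big\Vert \max_{k}|X_{k}|\Big\Vert _{L^{2}}\leq C_{A}\log _{2}\log _{2}N\,\Big(\sum_{n}c_{n}^{2}\Big)^{1/2}.  \label{Bourgain}
\end{equation}
There are sign-valued systems for which no rearrangement improves this by more than a constant factor.
\end{theorem}

Less is known about the best ordering for $2$-variation. It is shown in \cite{LL2} that a system bounded by $A$ can be rearranged so that the constant is $O_{A,\epsilon }((\log N)^{9/22+\epsilon })$. Theorem \ref{thm BL} gives the lower bound $\log \log N$. The first of the open problems in \cite{Lewko} asks whether this lower bound is the truth, as the situation for the worst ordering suggests.

\begin{question}[Lewko]
\label{question}Does every orthonormal system $\{u_{n}\}_{n=1}^{N}$ bounded by $A$ have a rearrangement for which (\ref{Bourgain}) holds with $\var{X}$ in place of $\max_{k}|X_{k}|$?
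\end{question}

For infinite systems, such bounds are expressed by Weyl multipliers.

\begin{definition}
Let $\tau $ be a rearrangement of $\{u_{n}\}_{n\geq 1}$. A sequence $w(n)\geq 1$ is a Weyl multiplier of $(\{u_{n}\},\tau )$ for a given property, if the partial sum process has that property whenever $\sum_{n}w(n)c_{n}^{2}<\infty $.
\end{definition}

Take a bounded system, apply (\ref{Bourgain}) inside each block $2^{j}\leq n<2^{j+1}$, and apply the Menshov--Rademacher theorem to the sums over the blocks. This gives a rearrangement with a Weyl multiplier of order $(\log \log n)^{2}$ for almost everywhere convergence.

We show that the answer to Question \ref{question} is negative. For some sign-valued systems the constant is at least of order $(\log \log N)^{3/2}$ in every ordering, and the exponent in the Weyl multiplier must rise from $2$ to at least $3$.

\section{The $2$-variation of random walks}

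This section collects the probabilistic estimates that we need. Throughout, $\gamma ,\gamma _{1},\gamma _{2},\dots $ are positive absolute constants, and $\varepsilon _{i}$ are independent uniform signs.

\begin{notation}
For $y=(y_{1},\dots ,y_{n})\in \mathbb{R}^{n}$, write $[y]$ for the $2$-variation of the walk $0,\ y_{1},\ y_{1}+y_{2},\ \dots ,\ y_{1}+\dots +y_{n}$ with steps $y_{i}$.
\end{notation}

The map $y\mapsto \lbrack y]$ is a norm. Three further properties follow directly from the definition.

\begin{itemize}
\item[$(i)$] Inserting steps equal to zero does not change $[y]$.

\item[$(ii)$] Replacing several consecutive steps by their sum does not increase $[y]$.

\item[$(iii)$] If $y^{1},\dots ,y^{l}$ are disjoint runs of consecutive steps of $y$, then $[y]^{2}\geq \sum_{i}[y^{i}]^{2}$.
\end{itemize}

Qian \cite{Qian} proved that, for some $c>0$, the probability of $[(\varepsilon _{1},\dots ,\varepsilon _{n})]^{2}\geq cn\ln \ln n$ tends to $1$. (The exact asymptotic is in \cite{LL3}.) The left side is always at least $n$, so
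\begin{equation}
\E\,[(\varepsilon _{1},\dots ,\varepsilon _{n})]^{2}\geq \gamma _{1}\,n\ln \ln n\qquad \text{for all }n\geq 3.  \label{Qian}
\end{equation}

\begin{lemma}
\label{lem symmetric}Suppose $Z_{1},\dots ,Z_{M}$ are independent, symmetric and bounded, and that $\E|Z_{i}|\geq \lambda $ for at least $n\geq 3$ indices $i$. Then
\begin{equation*}
\E\,[(Z_{1},\dots ,Z_{M})]^{2}\geq \gamma _{1}\lambda ^{2}n\ln \ln n.
\end{equation*}
\end{lemma}

\begin{proof}
The function $F(t):=\E\,[(\varepsilon _{1}t_{1},\dots ,\varepsilon _{M}t_{M})]^{2}$ is convex and even in each variable. Hence it is non-decreasing in each $|t_{i}|$. By symmetry and Jensen's inequality,
\begin{equation*}
\E\,[(Z_{1},\dots ,Z_{M})]^{2}=\E F(|Z_{1}|,\dots ,|Z_{M}|)\geq F(\E|Z_{1}|,\dots ,\E|Z_{M}|).
\end{equation*}
Lower $n$ of the arguments to $\lambda $ and the others to $0$, and use $(i)$ and (\ref{Qian}).
\end{proof}

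\begin{lemma}
\label{lem Kahane}If $y=\sum_{a}\varepsilon _{a}y^{a}$ for finitely many fixed $y^{a}\in \mathbb{R}^{n}$, then $\PP([y]^{2}\geq \frac{1}{2}\E[y]^{2})\geq \gamma _{2}$.
\end{lemma}

\begin{proof}
Kahane's inequality (\cite{LT}, Chapter 4) gives $\E[y]^{4}\leq C(\E[y]^{2})^{2}$ with an absolute $C$. Apply the Paley--Zygmund inequality $\PP(Y\geq \frac{1}{2}\E Y)\geq (\E Y)^{2}/(4\E Y^{2})$ to $Y=[y]^{2}$.
\end{proof}

\section{Main Result}

Our lower bound holds in measure, and it survives when most of the system is discarded.

\begin{theorem}
\label{thm finite}For every sufficiently large $N$ there is a sign-valued orthonormal system $\{u_{n}\}_{n=1}^{N}$ of mean zero functions with the following property. For every arrangement $\tau $ of length at least $N2^{-(\log _{2}N)^{1/8}}$, there are coefficients with $\sum_{n}c_{n}^{2}=1$ whose partial sum process satisfies
\begin{equation*}
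\mu \Big(\var{X}\geq \gamma (\log _{2}\log _{2}N)^{3/2}\Big)\geq \gamma .
\end{equation*}
\end{theorem}

\begin{corollary}
The answer to Question \ref{question} is negative, already for $A=1$. For the system of Theorem \ref{thm finite} and every rearrangement,
\begin{equation*}
\sup_{\sum c_{n}^{2}=1}\int_{\Omega }\var{X}^{2}\,d\mu \geq \gamma ^{3}(\log _{2}\log _{2}N)^{3}.
\end{equation*}
\end{corollary}

We do not prove a matching upper bound here. For infinite systems we obtain the following.

\begin{theorem}
\label{thm infinite}There is a sign-valued orthonormal system $\{u_{n}\}_{n\geq 1}$ with the following property. For every rearrangement $\tau $ and every sequence $1\leq w(n)=o((\log _{2}\log _{2}n)^{3})$, there are coefficients with $\sum_{n}w(n)c_{n}^{2}<\infty $ and $\var{X}=\infty $ almost everywhere.
\end{theorem}

The exponent $3/2$ combines two known effects. One is the factor $\log \log N$ of Theorem \ref{thm BL}, and the other is the factor $(\log \log N)^{1/2}$ of (\ref{Qian}). To make them multiply, we take many copies of a short Walsh polynomial with a large maximal partial sum, and give the copies independent signs. We interleave them so that, at the $q$-th of a sequence of scales, the process is a random walk times the $q$-th partial sum of the polynomial. At each point of $\Omega $, the $2$-variation can then use the scale where that partial sum is largest.

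To find such copies in an arbitrary ordering, we adapt the device of two differently labelled systems and the counting argument of \cite{Lewko}. The copies found in this way depend on unrelated variables, so their partial sums need not be large at the same $q$. We therefore build the system from a very large family of linearly twisted Walsh systems. Concentration of measure lets us choose the copies so that, at most points, most of them have the same argument.

\section{Proof of Theorem \ref{thm finite}}

\begin{notation}
Fix an integer $r\geq 1$, and put $s:=6r$ and $m:=2^{s}\geq 64$. Set
\begin{gather*}
M:=2^{m},\qquad P:=m^{2}M^{m}\leq 2^{2m^{2}},\qquad K:=2^{6m^{2}},\qquad \delta :=2^{-m^{2}}, \\
\beta :=2^{-7m^{3}},\qquad d:=8m^{4},\qquad D:=m^{7},\qquad V:=\F_{2}^{d}.
\end{gather*}
For vectors $v,y$ of equal length over $\F_{2}$, write $\chi _{v}(y):=(-1)^{v\cdot y}$.
\end{notation}

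We use two results stated and proved in \cite{Lewko}. The second is a finite field form of Szemer\'{e}di's cube lemma.

\begin{lemma}[\cite{Lewko}, Lemma 6]
\label{lem Walsh}There are an enumeration $p_{1},\dots ,p_{m}$ of $\F_{2}^{s}$ and real numbers $b_{1},\dots ,b_{m}$ with $\sum_{j}b_{j}^{2}=1$, such that
\begin{equation*}
S^{\ast }(\theta ):=\max_{1\leq q\leq m}\Big|\sum_{j=1}^{q}b_{j}\chi _{p_{j}}(\theta )\Big|
\end{equation*}
satisfies $\E S^{\ast }(\theta )^{2}\geq r^{2}/48$ for uniform $\theta \in \F_{2}^{s}$.
\end{lemma}

\begin{lemma}[\cite{Lewko}, Lemma 7]
\label{lem cube}A subset of $V$ which contains no affine subspace of dimension $s$ has fewer than $2|V|^{1-1/m}$ elements.
\end{lemma}

We first describe how the copies of the polynomial in Lemma \ref{lem Walsh} are interleaved.

\begin{definition}
\label{def word}Consider a rooted tree whose leaves have height $0$, whose root has height $m$, and in which every node of positive height has $M$ ordered children. A letter is a pair $(a,j)$, where $a$ is a leaf and $1\leq j\leq m$. The word of a node $\nu $ of height $h$ consists of the words of its children in order (none if $h=0$), followed by the letters $(a,h+1)$ for all leaves $a$ below $\nu $ (none if $h=m$). A leaf counts as lying below itself.
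\end{definition}

By induction, for $1\leq q\leq m$ the word of a node of height $q-1$ lists, once each, the letters $(a,j)$ with $a$ below that node and $j\leq q$. The word of the root lists all $mM^{m}$ letters.

\begin{lemma}
\label{lem tree}Let $x_{1},\dots ,x_{m}$ be real, and let a real number $x_{a,j}$ be given for each letter. Suppose that for at least $7/8$ of the leaves $a$,
\begin{equation}
(x_{a,1},\dots ,x_{a,m})=\pm (x_{1},\dots ,x_{m}).  \label{regular}
\end{equation}
Let $y$ be the sequence of steps $\varepsilon _{a}x_{a,j}$, in the order given by the word of the root. Then
\begin{equation*}
\E[y]^{2}\geq \frac{\gamma _{1}}{48}\,s\,M^{m}\max_{1\leq q\leq m}|x_{1}+\dots +x_{q}|^{2}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $q$ and put $S:=x_{1}+\dots +x_{q}$. The sum of the steps in the word of a node $\nu $ of height $q-1$ is
\begin{equation*}
Z_{\nu }=\sum_{a\text{ below }\nu }\varepsilon _{a}(x_{a,1}+\dots +x_{a,q}).
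\end{equation*}
These variables are independent and symmetric. Call $\nu $ full if at least half of its $M^{q-1}$ leaves satisfy (\ref{regular}). Since $\E Z_{\nu }^{4}\leq 3(\E Z_{\nu }^{2})^{2}$, H\"{o}lder's inequality gives, for full $\nu $,
\begin{equation*}
(\E|Z_{\nu }|)^{2}\geq \tfrac{1}{3}\E Z_{\nu }^{2}\geq \tfrac{1}{6}S^{2}M^{q-1}.
\end{equation*}

At most $1/4$ of the nodes of height $q-1$ are not full. Hence at least half of the $M^{m-q}$ nodes of height $q$ have at least $M/2$ full children. The words of the children of such a node form one run of consecutive steps. By $(ii)$ and Lemma \ref{lem symmetric}, the squared $2$-variation of this run has expectation at least
\begin{equation*}
\gamma _{1}\cdot \frac{S^{2}M^{q-1}}{6}\cdot \frac{M}{2}\ln \ln \frac{M}{2}\geq \frac{\gamma _{1}}{24}\,s\,S^{2}M^{q},
\end{equation*}
where we used $\ln \ln (M/2)\geq \ln (m/2)\geq s/2$. Different nodes of height $q$ give disjoint runs. Adding their contributions by $(iii)$ proves the lemma.
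\end{proof}

Next we define the system in which these words will be found.

\begin{definition}
\label{def psi}Let $G$ be the group of invertible linear maps of $V$, and put
\begin{equation*}
\mathcal{Q}:=G^{D},\qquad \Lambda :=\mathcal{Q}\times V,\qquad N_{r}:=|\Lambda |.
\end{equation*}
Give $\Omega _{0}:=\{1,\dots ,D\}\times V\times \{-1,1\}^{\mathcal{Q}}$ the uniform measure. For $Q=(Q_{1},\dots ,Q_{D})\in \mathcal{Q}$ and $v\in V$, define
\begin{equation*}
\psi _{Q,v}(l,y,\omega ):=\omega _{Q}\,\chi _{Q_{l}v}(y).
\end{equation*}
\end{definition}

Averaging in $\omega $ shows that these functions have mean zero, and that those with different $Q$ are orthogonal. Averaging in $y$ shows that those with the same $Q$ and different $v$ are orthogonal. So they form a sign-valued orthonormal system. Its size satisfies
\begin{equation}
\log _{2}N_{r}\leq d+Dd^{2}\leq 65m^{15}.  \label{size}
\end{equation}

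An arrangement will be recorded by cutting it into $K$ consecutive pieces. The colour $0$ marks the functions that are not used.

\begin{definition}
A map $g:\Lambda \rightarrow \{0,1,\dots ,K\}$ is a balanced colouring if it takes each of the values $1,\dots ,K$ exactly $t:=\delta N_{r}/K$ times. (This is an integer, because $2^{7m^{2}}$ divides $|V|$.)

A pattern is an injective map $\pi :\{1,\dots ,m\}\rightarrow \{1,\dots ,K\}$. A map $f:V\rightarrow \{0,\dots ,K\}$ contains $\pi $, with linear part $T$, if $T:\F_{2}^{s}\rightarrow V$ is linear and injective and, for some $v\in V$,
\begin{equation*}
f(v+Tp_{j})=\pi (j),\qquad j=1,\dots ,m.
\end{equation*}
A pattern is frequent in $g$ if $g(Q,\cdot )$ contains it for at least $\beta |\mathcal{Q}|$ values of $Q$. The colouring $g$ is rich if there is a set $W\subseteq \{1,\dots ,K\}$ of $P$ colours such that every pattern with range in $W$ is frequent.
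\end{definition}

There are at most $K^{m}=2^{6m^{3}}$ patterns. The next lemma is a weighted version of the Sauer--Shelah type count in Section 2 of \cite{Lewko}, with a whole family of patterns forbidden.

\begin{notation}
Put $z:=\delta /P$. For a family $\mathcal{A}$ of maps from a finite set to $\{0,\dots ,K\}$, put $Z(\mathcal{A}):=\sum_{f\in \mathcal{A}}z^{|f|}$, where $|f|$ is the number of points at which $f\neq 0$.
\end{notation}

\begin{lemma}
\label{lem count}Let $\mathcal{Y}$ be a set of patterns such that every set of $P$ non-zero colours includes the range of a member of $\mathcal{Y}$. Let $\mathcal{A}_{0}$ consist of the maps $V\rightarrow \{0,\dots ,K\}$ which contain no member of $\mathcal{Y}$. Then
\begin{equation*}
Z(\mathcal{A}_{0})\leq \exp \big((\delta +2^{-m^{3}})|V|\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be any family of maps from a finite set $E$ to $\{0,\dots ,K\}$. Given $S\subseteq E$ and $\eta :S\rightarrow \mathcal{Y}$, say that $\mathcal{A}$ shatters $(S,\eta )$ if every map on $S$ which sends each $x$ into the range of $\eta (x)$ extends to a member of $\mathcal{A}$. We claim that
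\begin{equation}
Z(\mathcal{A})\leq (1+\delta )^{|E|}\sum_{(S,\eta )\text{ shattered by }\mathcal{A}}K^{|S|}.  \label{shatter}
\end{equation}

For $E=\varnothing $ both sides equal $|\mathcal{A}|$. Otherwise choose $x\in E$, and let $\mathcal{A}^{\prime }$ be the set of restrictions to $E\setminus \{x\}$ of members of $\mathcal{A}$. For $\pi \in \mathcal{Y}$, let $\mathcal{A}_{\pi }$ consist of those $f\in \mathcal{A}^{\prime }$ for which every colour in the range of $\pi $, placed at $x$, gives a member of $\mathcal{A}$.

If $f\in \mathcal{A}^{\prime }$ admits $k$ non-zero colours at $x$, its extensions have total weight at most $(1+zk)z^{|f|}$. When $k<P$, we have $1+zk\leq 1+\delta $. When $k\geq P$, the map $f$ lies in some $\mathcal{A}_{\pi }$, and $1+zk\leq 1+K$. Therefore
\begin{equation*}
Z(\mathcal{A})\leq (1+\delta )Z(\mathcal{A}^{\prime })+K\sum_{\pi \in \mathcal{Y}}Z(\mathcal{A}_{\pi }).
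\end{equation*}
A pair shattered by $\mathcal{A}^{\prime }$ is shattered by $\mathcal{A}$. A pair shattered by $\mathcal{A}_{\pi }$, enlarged by setting $\eta (x)=\pi $, is also shattered by $\mathcal{A}$. All the pairs so obtained are different, and (\ref{shatter}) follows by induction on $|E|$.

Now suppose $\mathcal{A}_{0}$ shatters $(S,\eta )$. If $\eta ^{-1}(\pi )$ contained an $s$-dimensional affine subspace $v+T\F_{2}^{s}$, we could prescribe the colour $\pi (j)$ at $v+Tp_{j}$ for all $j$. This would give a member of $\mathcal{A}_{0}$ containing $\pi $, which is impossible. By Lemma \ref{lem cube}, each $\eta ^{-1}(\pi )$ has fewer than $\kappa :=2^{1-8m^{3}}|V|$ elements. The sum in (\ref{shatter}) is thus at most
\begin{equation*}
\Big(\sum_{i\leq \kappa }(|V|K)^{i}\Big)^{|\mathcal{Y}|}\leq (2|V|K)^{\kappa |\mathcal{Y}|}\leq \exp \big(9m^{4}\cdot 2^{1-2m^{3}}|V|\big)\leq \exp \big(2^{-m^{3}}|V|\big).
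\end{equation*}
Together with $1+\delta \leq e^{\delta }$, this proves the lemma.
\end{proof}

\begin{lemma}
\label{lem sigma}There is a permutation $\sigma $ of $\Lambda $ such that, for every balanced colouring $g$, at least one of $g$ and $g\circ \sigma ^{-1}$ is rich.
\end{lemma}

\begin{proof}
Put $n:=\delta N_{r}=Kt$. Let $\mathcal{B}$ be the set of balanced colourings, and $\mathcal{B}_{0}$ the subset of those which are not rich.

For $g\in \mathcal{B}_{0}$, the set $\mathcal{Y}$ of patterns which are not frequent satisfies the hypothesis of Lemma \ref{lem count}. Call $Q$ exceptional if $g(Q,\cdot )$ contains a member of $\mathcal{Y}$. There are at most $K^{m}\beta |\mathcal{Q}|=2^{-m^{3}}|\mathcal{Q}|$ exceptional $Q$.

To bound $Z(\mathcal{B}_{0})$, we sum over $\mathcal{Y}$ and over the exceptional set. Each exceptional $Q$ contributes a factor at most $(K+1)^{|V|}$, and Lemma \ref{lem count} applies to every other $Q$. Hence
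\begin{equation*}
z^{n}|\mathcal{B}_{0}|=Z(\mathcal{B}_{0})\leq 2^{K^{m}}\,2^{|\mathcal{Q}|}\,(K+1)^{2^{-m^{3}}N_{r}}\exp \big((\delta +2^{-m^{3}})N_{r}\big).
\end{equation*}
Both $K^{m}$ and $|\mathcal{Q}|$ are at most $2^{-m^{3}}N_{r}$, and $\ln (K+1)\leq 6m^{2}$. Since $(6m^{2}+3)2^{-m^{3}}\leq \delta $, the right side is at most $e^{2n}$. So
\begin{equation*}
|\mathcal{B}_{0}|\leq (e^{2}P/\delta )^{n}.
\end{equation*}
On the other hand,
\begin{equation*}
|\mathcal{B}|=\frac{N_{r}!}{(N_{r}-n)!\,(t!)^{K}}\geq \Big(\frac{N_{r}}{et}\Big)^{n}=\Big(\frac{K}{e\delta }\Big)^{n}.
\end{equation*}

Choose $\sigma $ uniformly at random. For fixed $g\in \mathcal{B}$, the colouring $g\circ \sigma ^{-1}$ is uniform on $\mathcal{B}$. The expected number of $g\in \mathcal{B}_{0}$ with $g\circ \sigma ^{-1}\in \mathcal{B}_{0}$ is therefore
\begin{equation*}
\frac{|\mathcal{B}_{0}|^{2}}{|\mathcal{B}|}\leq \Big(\frac{e^{5}P^{2}}{\delta K}\Big)^{n}\leq \big(e^{5}2^{-m^{2}}\big)^{n}<1.
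\end{equation*}
For some $\sigma $ there is no such $g$.
\end{proof}

In a rich colouring we may prescribe the colours of a copy of $\F_{2}^{s}$, but we have no control of its linear part. The following lemma shows that the maps $Q_{l}$ compensate for this.

\begin{lemma}
\label{lem align}Let $\pi _{a}$, $a\in \mathcal{L}$, be patterns which are frequent in $g$, where $|\mathcal{L}|\leq P$. Let $\iota _{a}:\F_{2}^{s}\rightarrow V$ be injective linear maps. Then there are $U\in \mathcal{Q}$, distinct elements $Q^{a}\in \mathcal{Q}$ and maps $T_{a}$, such that $g(Q^{a},\cdot )$ contains $\pi _{a}$ with linear part $T_{a}$, and
\begin{equation}
Q_{l}^{a}T_{a}=U_{l}\iota _{a}  \label{match}
\end{equation}
for all but at most $1/m$ of the pairs $(a,l)\in \mathcal{L}\times \{1,\dots ,D\}$.
\end{lemma}

\begin{proof}
There are at most $|V|^{s}$ possible linear parts. So for each $a$ we can choose $T_{a}$ such that $g(Q,\cdot )$ contains $\pi _{a}$ with linear part $T_{a}$ for a set of $Q$ of density at least
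\begin{equation*}
\beta |V|^{-s}=2^{-7m^{3}-8sm^{4}}\geq 2^{-m^{5}}.
\end{equation*}
Here we used $8s\leq 3m/4$. From these sets choose, one after another, pairwise disjoint subsets $\mathcal{S}_{a}$ of size $\lceil 2^{-2m^{5}}|\mathcal{Q}|\rceil $. This is possible because $|\mathcal{Q}|\geq 2^{m^{7}}$ and $2P\leq 2^{m^{5}}$.

Let $\rho _{a}(Q)$ be the Hamming distance in $G^{D}$ from $Q$ to $\mathcal{S}_{a}$. Changing one coordinate of $Q$ changes $\rho _{a}$ by at most $1$. For uniform $Q$, the bounded differences inequality \cite{McDiarmid} gives $\PP(\rho _{a}\leq \E\rho _{a}-\lambda )\leq e^{-2\lambda ^{2}/D}$ for $\lambda \geq 0$. Taking $\lambda =\E\rho _{a}$,
\begin{equation*}
e^{-2m^{5}}\leq \PP(\rho _{a}=0)\leq \exp \big(-2(\E\rho _{a})^{2}/D\big).
\end{equation*}
Thus $\E\rho _{a}\leq (Dm^{5})^{1/2}=D/m$.

Since $T_{a}$ and $\iota _{a}$ are injective, there is $B_{a}\in G$ with $B_{a}T_{a}=\iota _{a}$. If $U$ is uniform on $\mathcal{Q}$, then so is $UB_{a}:=(U_{1}B_{a},\dots ,U_{D}B_{a})$. Hence some $U$ satisfies
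\begin{equation*}
\sum_{a\in \mathcal{L}}\rho _{a}(UB_{a})\leq |\mathcal{L}|D/m.
\end{equation*}
Let $Q^{a}$ be a point of $\mathcal{S}_{a}$ nearest to $UB_{a}$. These points are distinct, and (\ref{match}) holds whenever $Q_{l}^{a}=U_{l}B_{a}$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{thm finite}]
We first treat a system of size $N_{r}$. With $\sigma $ from Lemma \ref{lem sigma}, define on $\Omega _{0}\times \{0,1\}$, equipped with the uniform measure,
\begin{equation*}
u_{n}(\cdot ,0):=\psi _{n},\qquad u_{n}(\cdot ,1):=\psi _{\sigma (n)},\qquad n\in \Lambda .
\end{equation*}
This is a sign-valued orthonormal system of mean zero functions. We claim that every arrangement $\tau $ of length at least $\delta N_{r}$ admits coefficients with
\begin{equation}
\sum_{n}c_{n}^{2}=1\qquad \text{and}\qquad \mu \big(\var{X}^{2}\geq \gamma _{3}s^{3}\big)\geq \gamma _{4}.  \label{claim}
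\end{equation}

Give the first $t$ terms of $\tau $ the colour $1$, the next $t$ the colour $2$, and so on up to $K$. Give all other indices the colour $0$. This defines a balanced colouring $g_{0}$. On the half $\Omega _{0}\times \{0\}$, the function $\psi _{n}$ appears with colour $g_{0}(n)$. On the other half it appears with colour $g_{0}(\sigma ^{-1}(n))$. By Lemma \ref{lem sigma}, one of these two colourings is rich. We call it $g$, and work on the corresponding half. There, if $0<g(n)<g(n^{\prime })$, then $\psi _{n}$ comes before $\psi _{n^{\prime }}$ in the arrangement.

Take $m$ disjoint copies of the tree in Definition \ref{def word}, and let $\mathcal{L}$ be the set of their $mM^{m}$ leaves. Write the words of the $m$ roots one after another. The result has $P$ letters. Assign to them, in increasing order, the colours of the set $W$ in the definition of richness. For $a\in \mathcal{L}$, let $\pi _{a}(j)$ be the colour of the letter $(a,j)$. Each $\pi _{a}$ is a frequent pattern.

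Since $sm\leq d$, we can choose $m$ disjoint groups of $s$ coordinates in $V$. Let $\iota ^{i}:\F_{2}^{s}\rightarrow V$ be the embedding onto the $i$-th group, and put $\iota _{a}:=\iota ^{i}$ for the leaves $a$ of the $i$-th tree. Lemma \ref{lem align} provides $U$, $Q^{a}$, $T_{a}$ and vectors $v_{a}\in V$ with
\begin{equation*}
g(Q^{a},v_{a}+T_{a}p_{j})=\pi _{a}(j).
\end{equation*}
Give the coefficient $b_{j}(mM^{m})^{-1/2}$ to the member of the system which equals $\psi _{Q^{a},v_{a}+T_{a}p_{j}}$ on our half, and set all other coefficients equal to zero. The chosen functions have distinct colours, so $\sum_{n}c_{n}^{2}=1$ and they occur in $\tau $ in the order of their letters. Apart from zero steps, the steps of $(mM^{m})^{1/2}X$ at the point $(l,y,\omega )$ are
\begin{equation*}
\omega _{Q^{a}}\,x_{a,j},\qquad \text{where }x_{a,j}:=\chi _{Q_{l}^{a}v_{a}}(y)\,b_{j}\,\chi _{Q_{l}^{a}T_{a}p_{j}}(y).
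\end{equation*}
The $\omega _{Q^{a}}$ are independent signs, because the $Q^{a}$ are distinct.

Say that the $i$-th tree is good for $l$ if (\ref{match}) holds for at least $7/8$ of its leaves. As (\ref{match}) fails for at most $1/64$ of the pairs $(a,l)$, at most $1/8$ of the pairs $(i,l)$ are not good. Hence, for at least half of the values of $l$, the set $I_{l}$ of good trees has at least $m/2$ members. Fix such an $l$, and put
\begin{equation*}
\theta _{i}:=(\iota ^{i})^{\mathsf{T}}U_{l}^{\mathsf{T}}y\in \F_{2}^{s},\qquad i=1,\dots ,m.
\end{equation*}
These are disjoint groups of coordinates of the uniform vector $U_{l}^{\mathsf{T}}y$, so they are independent and uniform. If $a$ lies in the $i$-th tree and (\ref{match}) holds, then
\begin{equation*}
x_{a,j}=\pm b_{j}\chi _{p_{j}}(\theta _{i}),
\end{equation*}
with a sign that does not depend on $j$. For fixed $y$, apply Lemma \ref{lem tree} to each good tree and add the results by $(iii)$. This gives
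\begin{equation}
\E_{\omega }\var{X}^{2}\geq \frac{\gamma _{1}s}{48m}\,Y,\qquad \text{where }Y:=\sum_{i\in I_{l}}S^{\ast }(\theta _{i})^{2}.  \label{conditional}
\end{equation}

By Lemma \ref{lem Walsh}, $\E_{y}Y\geq mr^{2}/96$. The terms of $Y$ are independent, and they lie in $[0,m]$ by the Cauchy--Schwarz inequality. So
\begin{equation*}
\E_{y}Y^{2}\leq (\E_{y}Y)^{2}+m\E_{y}Y\leq 97(\E_{y}Y)^{2}.
\end{equation*}
By the Paley--Zygmund inequality, $Y\geq mr^{2}/192$ for at least $1/388$ of the values of $y$. For each such $y$, (\ref{conditional}) and Lemma \ref{lem Kahane} show that
\begin{equation*}
\var{X}^{2}\geq \frac{\gamma _{1}sr^{2}}{2\cdot 48\cdot 192}=:\gamma _{3}s^{3}
\end{equation*}
with probability at least $\gamma _{2}$ in $\omega $. Allowing a factor $1/2$ for the choice of the half and another for the choice of $l$, we obtain (\ref{claim}) with $\gamma _{4}=\gamma _{2}/1552$.

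Now let $N$ be large, and take the largest $r$ with $130m^{15}\leq \log _{2}N$. Then $N_{r}\leq N^{1/2}$ by (\ref{size}). By maximality $130(64m)^{15}>\log _{2}N$, so $m\geq (\log _{2}N)^{1/15}/100$. Since $2/15>1/8$, it follows that for large $N$,
\begin{equation*}
s\geq \tfrac{1}{16}\log _{2}\log _{2}N\qquad \text{and}\qquad \delta N+N_{r}\leq N2^{-(\log _{2}N)^{1/8}}.
\end{equation*}
Place $\lceil N/N_{r}\rceil $ copies of the system above on the factors of a product space, and delete functions from the last copy so that exactly $N$ remain. They are orthonormal, since they have mean zero.

An arrangement of length at least $\delta N+N_{r}$ has at least $\delta N$ terms in the complete copies. There are at most $N/N_{r}$ complete copies, so one of them contributes at least $\delta N_{r}$ terms. Apply (\ref{claim}) to the arrangement induced on that copy, give all other functions the coefficient zero, and use $(i)$. The theorem follows with $\gamma =\min (\gamma _{3}^{1/2}/64,\gamma _{4})$.
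\end{proof}

\section{A system with infinite $2$-variation almost everywhere in every order}

It remains to pass to an infinite system. Joining pieces of large $2$-variation to obtain infinite $2$-variation almost everywhere is the method used for Fourier series by Jones and Wang \cite{JW} and by Lyons and Yang \cite{LY}. To keep the pieces apart after an arbitrary rearrangement, we select a subsequence of them as in \cite{Lewko}.

\medskip

\noindent \textbf{Theorem \ref{thm infinite}} \ \textit{There is a sign-valued orthonormal system $\{u_{n}\}_{n\geq 1}$ with the following property. For every rearrangement $\tau $ and every sequence $1\leq w(n)=o((\log _{2}\log _{2}n)^{3})$, there are coefficients with $\sum_{n}w(n)c_{n}^{2}<\infty $ and $\var{X}=\infty $ almost everywhere.}

\medskip

\begin{proof}
Let $\Delta _{j}:=\{n:2^{j}\leq n<2^{j+1}\}$. For large $j$, let $\{u_{n}\}_{n\in \Delta _{j}}$ be the system of Theorem \ref{thm finite} with $N=2^{j}$. For the finitely many remaining $j$, use independent signs. Put the different blocks on different factors of a product space. All the functions have mean zero, so together they are orthonormal.

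Let $\tau $ and $w$ be given. A finite initial segment of $\tau $ meets only finitely many blocks. So we can choose large integers $j_{1}<j_{2}<\cdots $ such that, for each $k$, all of $\Delta _{j_{k}}$ occurs in $\tau $ before any of $\Delta _{j_{k+1}}$, and
\begin{equation*}
w(n)\leq 2^{-k}(\log _{2}j_{k})^{3}\qquad \text{for }n\in \Delta _{j_{k}}.
\end{equation*}
Apply Theorem \ref{thm finite} to the order which $\tau $ induces on $\Delta _{j_{k}}$, and multiply the resulting coefficients by $(\log _{2}j_{k})^{-3/2}$. Set all other coefficients equal to zero. Then $\sum_{n}w(n)c_{n}^{2}\leq \sum_{k\geq 1}2^{-k}=1$.

Let $X^{k}$ be the partial sum process of the $k$-th chosen block. The events $\{\var{X^{k}}\geq \gamma \}$ are independent, and each has probability at least $\gamma $. By the Borel--Cantelli lemma, almost every point belongs to infinitely many of them. The chosen blocks occupy disjoint stretches of $\tau $, so $(i)$ and $(iii)$ give
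\begin{equation*}
\var{X}^{2}\geq \sum_{k\geq 1}\var{X^{k}}^{2}=\infty
\end{equation*}
almost everywhere.
\end{proof}

\end{document}
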